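\documentclass[10pt,a4paper,oneside]{amsproc}

\usepackage{amsfonts, amsmath, amssymb, amsthm, mathrsfs}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\J}{\mathscr{J}}
\newcommand{\Fqt}{\mathbb{F}_{q^2}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of S{\o}rensen's conjecture on Hermitian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beelen, Datta and Homma, conjectured by S{\o}rensen, on the largest number of $\Fqt$-rational points that a surface of degree $d\le q$ can share with a non-degenerate Hermitian surface. The same argument determines the extremal intersections for $d=q+1$.
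\end{abstract}

\maketitle

\section{Introduction}

Evaluating the forms of degree $d$ at the rational points of a projective variety over a finite field produces a linear code. To find its minimum distance, one has to know at how many of these points a form can vanish. Hermitian varieties, whose geometry was worked out by Bose and Chakravarti \cite{BC}, have many rational points and are therefore natural candidates for this construction. For surfaces, one arrives at a question from S{\o}rensen's thesis \cite{SoT}.

\begin{question}\label{q}
Let $V_2\subset\PP^3$ be a non-degenerate Hermitian surface over $\Fqt$. For a nonzero form $F\in\Fqt[x_0,x_1,x_2,x_3]$ of degree $d\ge1$, how large can
$$N(F):=|(V(F)\cap V_2)(\Fqt)|$$
be?
\end{question}

In 1991 S{\o}rensen proposed the following answer.

\begin{conjecture}[\cite{SoT}]\label{conj}
If $d\le q$, then
$$N(F)\le d(q^3+q^2-q)+q+1,$$
with equality exactly when $V(F)$ consists of $d$ distinct tangent planes of $V_2$ through a common secant line.
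\end{conjecture}

The case $d=1$ is contained in \cite{BC}. Edoukou \cite{E} settled $d=2$, Beelen and Datta \cite{BD} treated $d=3$, and Beelen, Datta and Homma \cite{BDH} proved the conjecture in general. Theirs is the only general proof we know of, and it is the one quoted in recent work such as \cite{M}.

The proof in \cite{BDH} combines three counts, each valid in its own range. The first applies when a component of $V(F)\cap V_2$ that is not a rational line carries a rational point \cite[Section 3]{BDH}. The other two depend on the least number $X$ of rational lines of $V(F)\cap V_2$ that one such line meets, itself excluded. One count serves for $X\le q+d-1$ and the other for $X\ge q+d-1$ \cite[Theorems 4.2 and 4.4]{BDH}. Two inductions on $d$ then deal with the tangent planes contained in $V(F)$.

Our observation is that $X\le q+d-1$ \emph{always} holds. To see this, take a line of least multiplicity in the divisor of $F$ on $V_2$ and intersect it with that divisor (Lemma \ref{key}). A single count around this line then yields S{\o}rensen's bound. The count is that of \cite[Theorem 4.2]{BDH}, which we reprove in a form that allows tangent planes in $V(F)$ and arbitrary components in $V(F)\cap V_2$. The reduction to unions of lines, the count for large $X$ and both inductions are thus not needed for Conjecture \ref{conj}.

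The extremal surfaces are read off from the same count. This works unchanged for $d=q+1$, where it solves the first of the two problems posed in \cite[Remark 5.4]{BDH}. At the end we also recover the sharper bound of \cite[Theorem 5.1]{BDH} for surfaces that are not unions of tangent planes. No result of \cite{BD,BDH,E} is assumed.

\section{Preliminaries}

Fix a prime power $q$. Varieties are considered over the algebraic closure of $\Fqt$, and \emph{rational} means defined over $\Fqt$. In suitable coordinates, $V_2$ is the smooth irreducible surface
$$x_0^{q+1}+x_1^{q+1}+x_2^{q+1}+x_3^{q+1}=0.$$
A rational line is a \emph{generator} if it lies on $V_2$, and a \emph{secant} if it contains exactly $q+1$ rational points of $V_2$. By a \emph{tangent plane} we mean the plane $\Pi_P$ tangent to $V_2$ at a rational point $P$. We need one classical result on $V_2$.

\begin{theorem}[{\cite[Section 10]{BC}}]\label{classical}
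The surface $V_2$ has $(q^3+1)(q+1)$ generators. Exactly $q+1$ of them pass through any given $P\in V_2(\Fqt)$, and their union is $\Pi_P\cap V_2$.
\end{theorem}

In particular, $\Pi_P\cap V_2$ has $q^3+q^2+1$ rational points, and every rational line in $\Pi_P$ that misses $P$ is a secant.

\begin{corollary}\label{gq}
If a generator $\ell$ misses $P\in V_2(\Fqt)$, then exactly one generator through $P$ meets $\ell$.
\end{corollary}

\begin{proof}
By Theorem \ref{classical}, $\ell$ is not contained in $\Pi_P$. So it meets $\Pi_P$ in a single point, and this point lies on exactly one generator through $P$.
\end{proof}

We also use the intersection number $D\cdot E$ of divisors on a smooth projective surface \cite[Chapter V, Section 1]{H}. It is symmetric and bilinear, and depends only on linear equivalence classes. For two distinct irreducible curves it counts the common points with multiplicities. It is therefore nonnegative for such curves, and equals $1$ for two distinct lines that meet. A plane section has intersection number $1$ with every line on the surface.

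Finally, we recall S{\o}rensen's example.

\begin{proposition}[\cite{SoT}]\label{example}
For $1\le d\le q+1$ there are $d$ distinct tangent planes through a common secant. The union of any such $d$ planes contains exactly $d(q^3+q^2-q)+q+1$ rational points of $V_2$.
\end{proposition}

\begin{proof}
For each of the $q+1$ elements $\zeta\in\Fqt$ with $\zeta^{q+1}=-1$, the plane $x_0=\zeta x_1$ is tangent at $(\zeta:1:0:0)$ and contains the secant $x_0=x_1=0$. In any such configuration the secant contributes $q+1$ points, and each plane contributes $q^3+q^2-q$ more.
\end{proof}

\section{Generators of least multiplicity}

From now on $F$ is a form of degree $d\ge1$ over $\Fqt$ with $V_2\not\subset V(F)$. For $d\le q$ this condition just says that $F\ne0$. In this section we select the generator around which we will count.

\begin{definition}
Let $\J_F$ be the set of generators contained in $V(F)$. For $\ell\in\J_F$, let $t(\ell)$ be the number of other members of $\J_F$ that meet $\ell$. Write the divisor of $F$ on $V_2$ as
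$$D=\sum_{m\in\J_F}n_m\,m+C,$$
where $n_m\ge1$, and $C\ge0$ has no generator as a component. We call $\ell\in\J_F$ \emph{minimal} if $n_\ell\le n_m$ for all $m\in\J_F$.
\end{definition}

By B\'ezout's theorem $D$ has degree $d(q+1)$, so
\begin{equation}\label{bezout}
|\J_F|\le d(q+1).
\end{equation}

\begin{lemma}\label{key}
If $\ell$ is minimal, then $t(\ell)\le q+d-1$. If equality holds, then every member of $\J_F$ that meets $\ell$ is minimal too.
\end{lemma}

\begin{proof}
The tangent plane at a rational point of $\ell$ cuts out $\ell$ and $q$ further lines meeting $\ell$, each with multiplicity one since $\deg V_2=q+1$. Intersecting this plane section with $\ell$ gives $1=\ell\cdot\ell+q$. Now $D$ is linearly equivalent to $d$ times a plane section, and $C\cdot\ell\ge0$. Hence
$$d=D\cdot\ell\ \ge\ n_\ell(1-q)+\sum_m n_m\ \ge\ n_\ell\bigl(1-q+t(\ell)\bigr),$$
where $m$ runs over the $t(\ell)$ other members of $\J_F$ that meet $\ell$. If $t(\ell)\ge q+d-1$, then the right-hand side is at least $d$, so equality holds throughout. This forces $t(\ell)=q+d-1$ and $n_m=n_\ell$ for every $m$ in the sum.
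\end{proof}

\begin{remark}
Intersection numbers will not be used again, and they can be avoided altogether. Redefine ``minimal'' to mean that $t(\ell)$ is least. Then Lemma \ref{key} follows from a standard eigenvalue bound for generalized quadrangles \cite[Section 1.10]{PT}, as follows. By Corollary \ref{gq}, two generators are both met by $q-1$ others if they are concurrent, and by $q^2+1$ others if they are skew. Each generator meets $q^3+q$ others. So the adjacency matrix $A$ of the concurrency graph satisfies
$$\bigl(A-(q-1)I\bigr)\bigl(A+(q^2+1)I\bigr)=(q^2+1)J,$$
with $J$ the all-one matrix. Thus $A$ has eigenvalue $q^3+q$ on the constant vectors and eigenvalues at most $q-1$ on their orthogonal complement. If $\chi$ is the characteristic vector of $\J_F$ and $s=|\J_F|$, then by \eqref{bezout}
$$\sum_{\ell\in\J_F}t(\ell)=\chi^TA\chi\le(q-1)s+\frac{(q^3+1)s^2}{(q^3+1)(q+1)}\le(q+d-1)s.$$
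So the least $t(\ell)$ is at most $q+d-1$, and in case of equality all $t(\ell)$ are equal.
\end{remark}

\section{Counting points around a generator}

We first dispose of the case in which there is no generator to choose. This is the simplest instance of the double count in \cite[Theorem 3.3]{BDH}.

\begin{lemma}\label{nolines}
If $\J_F=\emptyset$, then $N(F)\le d(q^3+1)$. The inequality is strict if, in addition, some generator contains no rational zero of $F$.
\end{lemma}

\begin{proof}
Each of the $(q^3+1)(q+1)$ generators contains at most $d$ zeros of $F$, and each rational point of $V_2$ lies on $q+1$ generators.
\end{proof}

For a rational point $P$ on some member of $\J_F$, let $a_P+1$ be the number of members of $\J_F$ through $P$. Concurrent generators meet in a rational point, so for every $\ell\in\J_F$ we have
\begin{equation}\label{sum}
\sum_{P\in\ell(\Fqt)}a_P=t(\ell).
\end{equation}
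We abbreviate
$$b(d):=dq^3+(d-1)q^2+1.$$
The bound in Conjecture \ref{conj} then equals $b(d)+q(q+1-d)$.

\begin{proposition}\label{count}
Let $\ell\in\J_F$. For $P\in\ell(\Fqt)$ we have $a_P=q$ if $\Pi_P\subset V(F)$, and $a_P\le d-1$ otherwise. Moreover,
\begin{equation}\label{main}
N(F)\le b(d)-(q^2-q)\bigl(q+d-1-t(\ell)\bigr)+\sum_{P\in\ell(\Fqt)}a_P(a_P-d+1).
\end{equation}
\end{proposition}

\begin{proof}
Fix $P\in\ell(\Fqt)$. Of the $q$ generators through $P$ other than $\ell$, exactly $a_P$ lie in $V(F)$. If $\Pi_P\subset V(F)$, all of them do. Otherwise $F|_{\Pi_P}$ is the product of the equations of the $a_P+1$ members of $\J_F$ through $P$ and a form of degree $d-1-a_P\ge0$. Each of the remaining $q-a_P$ generators through $P$ then contains at most $d-1-a_P$ zeros of $F$ besides $P$. In both cases, the number of rational zeros of $F$ on $(\Pi_P\cap V_2)\setminus\ell$ is at most
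$$a_Pq^2+(q-a_P)(d-1-a_P)=q(d-1)+(q^2-q)a_P+a_P(a_P-d+1).$$
By Corollary \ref{gq}, the planes $\Pi_P$ with $P\in\ell(\Fqt)$ cover $V_2(\Fqt)$. Summing over $P$, adding the $q^2+1$ points of $\ell$ and using \eqref{sum}, we get
$$N(F)\le(q^2+1)\bigl(1+q(d-1)\bigr)+(q^2-q)t(\ell)+\sum_{P\in\ell(\Fqt)}a_P(a_P-d+1).$$
This is \eqref{main}, because $(q^2+1)(1+q(d-1))+(q^2-q)(q+d-1)=b(d)$.
\end{proof}

\section{Proof of S{\o}rensen's conjecture}

It remains to apply Proposition \ref{count} to a minimal generator. Recall that $V_2\not\subset V(F)$.

\begin{theorem}\label{thm}
If $d\le q+1$, then
$$N(F)\le d(q^3+q^2-q)+q+1.$$
Equality holds if and only if $V(F)\cap V_2=(\Pi_1\cup\dots\cup\Pi_d)\cap V_2$ for $d$ distinct tangent planes $\Pi_1,\dots,\Pi_d$ through a common secant.
\end{theorem}

\begin{proof}
If $\J_F=\emptyset$, the inequality is strict by Lemma \ref{nolines}. Otherwise let $\ell$ be minimal, so that $\sum_{P\in\ell(\Fqt)} a_P=t(\ell)\le q+d-1$ by Lemma \ref{key}. Consider the terms $a_P(a_P-d+1)$ in \eqref{main}. If $a_P\le d-1$, the term is at most $0$, and it is $0$ only for $a_P\in\{0,d-1\}$. The only other possibility is $a_P=q\ge d$. This occurs at most once, since then $t(\ell)<2q$, and the term is $q(q+1-d)$. Hence
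$$N(F)\le b(d)+q(q+1-d),$$
which is the stated bound.

The condition for equality is sufficient by Proposition \ref{example}. Conversely, suppose that equality holds. The argument above then shows that every minimal $\ell$ has $t(\ell)=q+d-1$, and that
\begin{equation}\label{pattern}
\text{the numbers $a_P$ along $\ell$ are, in some order, } q,\ d-1,\ 0,\dots,0.
\end{equation}
Indeed, for $d\le q$ one of them is $q$, while the others lie in $\{0,d-1\}$ and add up to $d-1$. For $d=q+1$ they all lie in $\{0,q\}$ and add up to $2q$. Furthermore, by Lemma \ref{key}, any member of $\J_F$ that meets a minimal generator is minimal.

Choose a point $Q$ with $a_Q=d-1$ on a minimal generator. The $d$ members $\ell_1,\dots,\ell_d$ of $\J_F$ through $Q$ are minimal. By \eqref{pattern}, each $\ell_i$ contains a point $P_i\ne Q$ with $a_{P_i}=q$. Put $\Pi_i:=\Pi_{P_i}$. For $i\ne j$ no generator joins $P_i$ to $P_j$, because $\ell_j$ is the only generator through $P_j$ that meets $\ell_i$. So the generators through $P_1,\dots,P_d$ are $d(q+1)$ distinct members of $\J_F$. As $\deg D=d(q+1)$, they make up all of $D$. Thus the planes $\Pi_i$ are distinct and
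$$V(F)\cap V_2=(\Pi_1\cup\dots\cup\Pi_d)\cap V_2.$$

Every tangent plane contains a secant, so we may assume $d\ge2$. Let $m$ be a generator through $P_1$. It is minimal, so by \eqref{pattern} it contains a unique point $R_m\ne P_1$ with $a_{R_m}>0$. For each $i\ge2$, some generator through $P_i$ meets $m$. That generator belongs to $\J_F$ and misses $P_1$, so it meets $m$ at $R_m$. Hence the $q+1$ points $R_m$ lie on every $\Pi_i$, and so every $\Pi_i$ contains the line $\Pi_1\cap\Pi_2$. This line lies in $\Pi_1$ and misses $P_1$, so it is a secant.
\end{proof}

\begin{corollary}
Conjecture \ref{conj} is true.
\end{corollary}

\begin{proof}
Let $d\le q$. By Theorem \ref{thm}, we only have to show that equality implies $V(F)=\Pi_1\cup\dots\cup\Pi_d$. Now $F$ vanishes on $q+1>d$ lines of each $\Pi_i$, hence on all of $\Pi_i$. Since $\deg F=d$, there are no further components.
\end{proof}

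For completeness we also derive the sharper bound of \cite[Theorem 5.1]{BDH}, which holds in every degree. As in that paper, we remove tangent planes one at a time.

\begin{theorem}
If $V(F)$ is not a union of tangent planes, then $N(F)\le dq^3+(d-1)q^2+1$.
\end{theorem}

\begin{proof}
The right-hand side is $b(d)$, and $b(d)\ge d(q^3+1)$. Suppose first that $V(F)$ contains no tangent plane, as is the case for $d=1$. If $\J_F=\emptyset$, use Lemma \ref{nolines}. If not, apply \eqref{main} to a minimal generator: here $t(\ell)\le q+d-1$ and all $a_P\le d-1$, so $N(F)\le b(d)$.

Now let $F=GH$, where $H$ is a linear form over $\Fqt$ defining a tangent plane $\Pi$. Then $V(G)$ is not a union of tangent planes, so by induction $N(G)\le b(d-1)=b(d)-q^3-q^2$. If $G$ vanishes at one of the $q^3+q^2+1$ rational points of $\Pi\cap V_2$, then $N(F)\le N(G)+q^3+q^2\le b(d)$. Otherwise $\J_G=\emptyset$, since every generator has a rational point on $\Pi$, and $G$ has no rational zero on the generators in $\Pi$. Lemma \ref{nolines} then gives $N(G)\le b(d-1)-1$, and again $N(F)\le b(d)$.
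\end{proof}

\begin{remark}
For $d=q+1$, adding a scalar multiple of the equation of $V_2$ to $F$ does not change $N(F)$. The equality case is therefore a statement about $V(F)\cap V_2$ and not about $V(F)$, and \cite[Corollary 5.3]{BDH} has to be read in this way. In fact \cite[Remark 5.4]{BDH} exhibits an irreducible extremal surface for $q>2$, and asks for a proof that every extremal intersection is nevertheless cut out by $q+1$ tangent planes through a secant. Theorem \ref{thm} supplies this proof. We do not determine the maximum for $d>q+1$, which is the other problem raised there.
\end{remark}

\end{document}
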